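\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Afund}{\mathfrak{A}_{\mathrm{fund}}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\Wext}{W_{\mathrm{ext}}}
\newcommand{\WS}{W_{\mathrm{ext}}^S}
\newcommand{\AW}{{}^A W_{\mathrm{ext}}}
\newcommand{\AWS}{{}^A W_{\mathrm{ext}}^S}
\newcommand{\SWS}{{}^S W_{\mathrm{ext}}^S}
\newcommand{\Iu}{I_{\mathrm{u}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Perv}{\mathsf{Perv}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
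\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\hZ}{\widehat{\mathcal{Z}}}
\newcommand{\hQ}{\widehat{\mathcal{Q}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[The geometric model for blocks of Frobenius kernels]{The geometric model for blocks of Frobenius kernels via Weyl's dimension formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Riche model blocks of representations of Frobenius kernels by graded modules over the regular perverse sheaf on an affine Grassmannian. Their main theorem classifies the simple objects of this model, and shows that projective covers exist, agree with injective hulls, and have baby Verma and baby co-Verma filtrations. We give a short proof of this theorem, for the same coefficients and including its Whittaker variants. Baby Verma modules are found inside the free modules on standard perverse sheaves, and the filtrations are forced by Weyl's dimension formula. The geometric Steinberg formula, an input to the original proof, is obtained along the way.
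\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Overview}

Let $\mathbf{H}$ be a connected reductive group in positive characteristic, with maximal torus $\mathbf{T}$ and Frobenius kernel $\mathbf{H}_1$. Following Arkhipov--Gaitsgory~\cite{ag}, one can view $\mathbf{H}_1\mathbf{T}$-modules as graded modules over the coordinate ring of the Frobenius twist $\mathbf{H}^{(1)}$ in the category of $\mathbf{H}$-modules. If $\mathbf{H}^{(1)}$ is Langlands dual to a group $G$, this description still makes sense when $\mathbf{H}$-modules are replaced by perverse sheaves on the affine Grassmannian $\Gr$ of $G$. The resulting category was introduced for coefficients of characteristic $0$ by Arkhipov--Bezrukavnikov--Braverman--Gaitsgory--Mirkovi\'c~\cite{abbgm}. Achar and Riche~\cite{model} showed that, in any characteristic, it has the homological structure familiar from the theory of $\mathbf{H}_1\mathbf{T}$-modules. The purpose of this paper is to give a simpler proof of their theorem.

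\subsection{Main result}
\label{ss:main}

Fix primes $p \neq \ell$. The coefficient field $\bk$ is either a finite extension of $\mathbb{Q}_\ell$ or $\mathbb{F}_\ell$ containing a nontrivial $p$-th root of unity, or an algebraic closure of $\mathbb{Q}_\ell$ or $\mathbb{F}_\ell$. Let $G \supset B \supset T$ be a connected reductive group over an algebraically closed field of characteristic $p$, a Borel subgroup and a maximal torus. We suppose that $X^*(T)$ modulo the root lattice has no torsion. Let $W$ be the Weyl group, and set $\bY=X_*(T)$ and $\Wext = W \ltimes \bY$. Restricted elements of $\Wext$ and Lusztig's periodic order $\preceq$ are reviewed in Section~\ref{sec:comb}.

Write $\Iu$ for the pro-unipotent radical of the Iwahori subgroup attached to $B$, and $G^\vee_\bk$ for the Langlands dual group. Through the geometric Satake equivalence, $\Rep(G^\vee_\bk)$ acts on $\Perv_{\Iu}(\Gr,\bk)$. The regular perverse sheaf $\cR$ is the $\bY$-graded algebra corresponding to $\mathscr{O}(G^\vee_\bk)$. Let $\mathrm{mod}^{\bY}_{\Iu}(\cR)$ be the category of finitely generated graded $\cR$-modules in ind-objects of $\Perv_{\Iu}(\Gr,\bk)$, and let $\Phi$ be the free module functor (see~\S\ref{ss:modules}). The following is~\cite[Theorem~1.1]{model}.

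\begin{thm}[Achar--Riche]
\label{thm:main}
\leavevmode
\begin{enumerate}
\item \label{it:main1}
The category $\mathrm{mod}^{\bY}_{\Iu}(\cR)$ is abelian, and its objects have finite length.
\item \label{it:main2}
Its simple objects are classified by $\Wext$, through a bijection $w \mapsto \hL_w$. For restricted $w$ one has $\hL_w = \Phi(\sL_w)$, where $\sL_w$ is the simple perverse sheaf attached to $w$.
\item \label{it:main3}
Each $\hL_w$ has a projective cover $\hZ_w$ and an injective hull $\hZ'_w$ in the Serre subcategory generated by $\{\hL_z : z \not\succ w\}$.
\item \label{it:main4}
Each $\hL_w$ has a projective cover $\hQ_w$ in $\mathrm{mod}^{\bY}_{\Iu}(\cR)$, which is also its injective hull. This object has a filtration by objects $\hZ_z$, and a filtration by objects $\hZ'_z$.
\end{enumerate}
\end{thm}

The body of~\cite{model} contains a Whittaker version of this theorem for each finitary set $A$ of affine simple reflections, the statement above being the case $A=\varnothing$. We prove these versions too; see Theorems~\ref{thm:simple} and~\ref{thm:proj}.

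\subsection{Comments on the proof}
\label{ss:comments}

The only earlier proof of Theorem~\ref{thm:main} known to us is that of~\cite{model}. (In characteristic $0$, parts~\eqref{it:main1}--\eqref{it:main3} go back to~\cite{abbgm}. For related later work on semi-infinite flag varieties, see~\cite{adr,zabeth}.) That proof starts from the geometric Steinberg formula, the main result of~\cite{steinberg}. It builds $\hZ'_w$ degree by degree as an inductive limit, equips it with an action of $\cR$, and then shows that it is finitely generated. It obtains $\hZ_w$ by extending Verdier duality to $\cR$-modules, through a derived category of free modules. It also uses free-monodromic sheaves and the highest weight formalism of Brundan--Stroppel~\cite{bs}.

None of these tools is used below. Apart from the geometric Satake equivalence and the basic properties of averaging functors, our one input is the Iwahori--Whittaker model of the Satake category~\cite{bgmrr}, on which~\cite{model} also relies. The argument has three steps.

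First, wall-crossing followed by Whittaker averaging gives exact $\Rep(G^\vee_\bk)$-linear functors $\Theta$ from perverse sheaves to $\Rep(G^\vee_\bk)$. Each restricted simple object $\sL_y$ is sent to the trivial module by one of them. This alone implies the Steinberg formula and the simplicity of $\Phi(\sL_y)$, and parts~\eqref{it:main1} and~\eqref{it:main2} follow without any use of projective objects.

Second, let $\cZ_w$ be the smallest submodule of $\Phi(\Delta_w)$ having $\hL_w$ as a composition factor, where $\Delta_w$ is the standard perverse sheaf. A standard filtration of a perverse sheaf then produces subquotients $\cZ_w$ in suitable submodules of the associated free module.

Third, we apply this to certain projective modules. Weyl's dimension formula shows that, far from the walls, the subquotients $\cZ_w$ found in this way already account for the whole length of the image under each $\Theta$. So nothing else is present, and we have a baby Verma filtration. Parts~\eqref{it:main3} and~\eqref{it:main4} follow formally.

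\begin{rmk}
\begin{enumerate}
\item
We keep one central idea of~\cite{model}: projective objects are obtained by wall-crossing from the Iwahori--Whittaker category, where $\cR$-modules are semisimple. The objects $\cT_\bs$ below, and the choice of words in Lemma~\ref{lem:adapted}, come from~\cite[\S\S 2.3, 6.2, 6.3]{model}. Lemmas~\ref{lem:order} and~\ref{lem:wall} also have counterparts there. No result of~\cite{model} is assumed, however, and from~\cite{steinberg} we use only preliminary material.
\item
The definition of $\cZ_w$ imitates a classical fact: in a Weyl module with sufficiently dominant highest weight, the highest weight vector generates a baby Verma module over $\mathbf{H}_1\mathbf{T}$. Working far from the walls is the point of view of Jantzen's generic decomposition patterns; see~\cite{lusztig}.
\item
The objects in Theorem~\ref{thm:main}\eqref{it:main3}--\eqref{it:main4} are unique up to isomorphism, so ours agree with those of~\cite{model}. We do not address the further results of that paper, such as the explicit description of $\hZ'_w$ as a limit, or integral forms.
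\end{enumerate}
\end{rmk}

\subsection{Contents of the paper}

Sections~\ref{sec:comb} and~\ref{sec:perv} fix notation, state the results we quote, and carry out the dimension computation. Parts~\eqref{it:main1} and~\eqref{it:main2} of Theorem~\ref{thm:main} are proved in Section~\ref{sec:modules}. The filtrations are constructed in Section~\ref{sec:verma}, and parts~\eqref{it:main3} and~\eqref{it:main4} are deduced in Section~\ref{sec:proj}.

\section{Combinatorics of alcoves}
\label{sec:comb}

\subsection{The extended affine Weyl group}
\label{ss:Wext}

Our conventions are those of~\cite{steinberg,model}. The positive roots $\fR_+$ are the weights of $\mathrm{Lie}(G)/\mathrm{Lie}(B)$, and $\bY_+$ is the set of dominant coweights. By our assumption on $G$, the pairings of a coweight with the simple roots can be prescribed arbitrarily. We fix $\varsigma \in \bY$ for which they all equal $1$. Let $S \subset S_\aff$ be the sets of finite and affine simple reflections, $w_\circ$ the longest element of $W$, $\leq$ the Bruhat order on $\Wext$, and $\Omega$ the subgroup of elements of length $0$.

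The group $\Wext$ acts on $\bY \otimes \mathbb{R}$, with $t_\lambda$ acting as translation by $\lambda$. Let $\Afund$ be the alcove on which all positive roots take values in $(0,1)$. For $w \in \Wext$ and $\alpha \in \fR_+$, let $n_\alpha(w)$ be the integer part of $\alpha$ on $w^{-1}(\Afund)$. Since length counts separating hyperplanes, we have
\begin{equation}
\label{eqn:n}
\ell(wy^{-1}) = \sum_{\alpha \in \fR_+} |n_\alpha(w)-n_\alpha(y)|, \qquad n_\alpha(wt_\lambda) = n_\alpha(w) - \langle \alpha,\lambda \rangle.
\end{equation}
The set $\WS$ of elements $w$ that are minimal in $wW$ is given by the conditions $n_\alpha(w) \geq 0$. An element $y$ is \emph{restricted} if $n_\alpha(y)=0$ for all simple roots $\alpha$.

By~\eqref{eqn:n}, each $w \in \Wext$ can be written as $yt_\lambda$ with $y$ restricted. Here $\lambda$ is unique up to coweights orthogonal to all roots, and $w \in \WS$ if and only if $\lambda \in -\bY_+$. Moreover,
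\begin{equation}
\label{eqn:add}
\ell(wt_\lambda) = \ell(w)+\ell(t_\lambda) \qquad \text{for $w \in \WS$ and $\lambda \in -\bY_+$.}
\end{equation}

We call $w$ \emph{$n$-deep} if $uw \in \WS$ whenever $\ell(u) \leq n$. In this case $uw$ is $(n-\ell(u))$-deep. For given $w$ and $n$, the element $wt_{-m\varsigma}$ is $n$-deep when $m \gg 0$.

\subsection{Adapted words}

Set $x_\circ = t_\varsigma w_\circ$. We have $n_\alpha(x_\circ) = \langle \alpha,\varsigma\rangle-1$, so $x_\circ$ is restricted. By a \emph{word} we mean a sequence $\bs = (\omega,s_1,\dots,s_r)$ with $\omega \in \Omega$ and $s_i \in S_\aff$, and we write $|\bs|=r$. The word $\bs$ is \emph{adapted} to a restricted element $y$ if
\[
\omega s_1 \cdots s_r y = x_\circ \qquad \text{and} \qquad r = \ell(x_\circ)-\ell(y).
\]

\begin{lem}
\label{lem:adapted}
Every restricted element admits an adapted word.
\end{lem}

\begin{proof}
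If $y$ is restricted, then $0 < \alpha < \langle \alpha,\varsigma \rangle$ on $y^{-1}(\Afund)$ for all $\alpha \in \fR_+$. Thus $0 \leq n_\alpha(y) \leq n_\alpha(x_\circ)$, and~\eqref{eqn:n} gives $\ell(x_\circ y^{-1}) = \ell(x_\circ)-\ell(y)$. Take a reduced expression for $x_\circ y^{-1}$.
\end{proof}

\subsection{Cosets and the periodic order}

A subset $A \subset S_\aff$ is \emph{finitary} if it generates a finite group $W_A$. The letter $A$ will always denote such a subset, and we omit it from the notation when it is empty. Since $W_A$ embeds in $W$, its longest element $w_A$ satisfies $\ell(w_A) \leq \ell(w_\circ)$.

Let $\AWS$ be the set of minimal elements of those cosets $W_A w$ that are contained in $\WS$. Let $\AW$ be the set of products $yt_\lambda$ with $y \in \AWS$ restricted and $\lambda \in \bY$. By~\cite[Lemmas~2.8 and~2.5]{steinberg},
\begin{equation}
\label{eqn:cosets}
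\AW \cap \WS = \AWS \qquad \text{and} \qquad \SWS = \{x_\circ t_\lambda : \lambda \in -\bY_+\}.
\end{equation}

The \emph{periodic order} is defined by declaring that $z \preceq w$ if $zt_\lambda \leq wt_\lambda$, where $\lambda$ is chosen so that both elements lie in $\WS$. The choice of $\lambda$ is immaterial by~\eqref{eqn:add}, because multiplication by a fixed element preserves and reflects the Bruhat order when lengths add. The order $\preceq$ agrees with $\leq$ on $\WS$. It is invariant under right multiplication by the $t_\lambda$ and left multiplication by $\Omega$.

\begin{lem}
\label{lem:order}
\leavevmode
\begin{enumerate}
\item \label{it:order1}
For $w \in \Wext$ and $\alpha \in \fR_+$ we have $wt_{\alpha^\vee} \prec w$.
\item \label{it:order2}
Let $w \in \AW$ and $v \in W_A$. Then $w \preceq vw \preceq w_Aw$, and for $z \in \Wext$ we have $z \succeq w$ if and only if $vz \succeq w$.
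\end{enumerate}
\end{lem}

\begin{proof}
After a translation, we may assume that all the elements in the statement lie in $\WS$. Then~\eqref{it:order2} consists of standard properties of the Bruhat order; the last one holds because passing to minimal coset representatives preserves that order.

For~\eqref{it:order1}, let $n = n_\alpha(w)$, so that $n \geq 2$, and let $\sigma_m$ be the reflection in the hyperplane $\alpha=m$. Then $w > w\sigma_n > w\sigma_n\sigma_{n-1} = wt_{\alpha^\vee}$, since at each step we reflect an alcove in a hyperplane separating it from $\Afund$.
\end{proof}

\section{Perverse sheaves and wall-crossing functors}
\label{sec:perv}

\subsection{Whittaker categories and averaging functors}
\label{ss:inputs}

Let $\sP^A$ be the category of Whittaker perverse sheaves on $\Gr$ attached to $A$, denoted $\Perv_{(\Iu^A,\mathcal{X}_A)}(\Gr,\bk)$ in~\cite[\S 3.5]{steinberg}. In particular $\sP = \Perv_{\Iu}(\Gr,\bk)$. We identify the Satake category with $\Rep(G^\vee_\bk)$ using~\cite{mv}. We quote the following four facts, all of which are also inputs to~\cite{model}.

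\smallskip
\noindent\textbf{(P1)} The category $\sP^A$ is a finite-length highest weight category with poset $(\AWS,\leq)$. Its standard, costandard and simple objects are written $\Delta^A_w$, $\nabla^A_w$ and $\sL^A_w$. Convolution $(\cF,V) \mapsto \cF \star V$ is exact in both variables, and makes $\sP^A$ a right module category over $\Rep(G^\vee_\bk)$. See~\cite[\S 3 and~\S 4.1]{steinberg} and~\cite[\S 3.3]{bgs}.

\smallskip
\noindent\textbf{(P2)} There is an exact functor of module categories $\Av^A_\psi : \sP \to \sP^A$, with an exact left adjoint $\Av^A_!$ and an exact right adjoint $\Av^A_*$. For $w \in \AWS$ and $v \in W_A$ we have
\[
\Av^A_\psi(\Delta_{vw}) \cong \Delta^A_w, \qquad \Av^A_\psi(\nabla_{vw}) \cong \nabla^A_w, \qquad \Av^A_\psi(\sL_w) \cong \sL^A_w,
\]
and $\Av^A_\psi$ kills all other standard, costandard and simple objects. See~\cite[\S\S 3.6--3.8, in particular Lemma~3.3]{steinberg}. We set
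\[
\xi^!_A = \Av^A_! \circ \Av^A_\psi, \qquad \xi^*_A = \Av^A_* \circ \Av^A_\psi,
\]
so that $\xi^!_A$ is left adjoint to $\xi^*_A$. For $A=\{s\}$ we write $\xi^!_s$ and $\xi^*_s$.

\smallskip
\noindent\textbf{(P3)} The same functors are defined on the affine flag variety $\Fl$, and they commute with right convolution $\star^I$ by Iwahori-equivariant complexes. The skyscraper sheaf $\delta$ at the base point of $\Fl$ satisfies $\xi^!_A(\delta) \cong \xi^*_A(\delta)$. This is a statement about the finite flag variety with Weyl group $W_A$, on which both sides are the big tilting sheaf. See~\cite[\S 5]{modrap} or~\cite[Lemma~10.1]{br}.

\smallskip
\noindent\textbf{(P4)} The functor $V \mapsto \Delta^S_{x_\circ} \star V$ is an equivalence $\Rep(G^\vee_\bk) \to \sP^S$. For $\lambda \in \bY_+$, it takes the Weyl module of highest weight $\lambda$ to $\Delta^S_{t_{\lambda+\varsigma}w_\circ}$. See~\cite[Theorem~3.9]{bgmrr}. From now on we identify the module categories $\sP^S$ and $\Rep(G^\vee_\bk)$.

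\smallskip
For $\omega \in \Omega$, left translation by a lift of $\omega$ is an autoequivalence $\xi_\omega$ of the module category $\sP$. It takes $\Delta_w$, $\nabla_w$, $\sL_w$ to $\Delta_{\omega w}$, $\nabla_{\omega w}$, $\sL_{\omega w}$.

\subsection{Wall-crossing functors}

Consider the left $\Wext$-module $\Z[\Wext] \otimes_{\Z[W]} \mathrm{sgn}$, and set $e_w = w \otimes 1$. We identify this module with the Grothendieck group of $\sP$ by setting $[\Delta_w]=e_w$ for $w \in \WS$.

\begin{lem}
\label{lem:wall}
\leavevmode
\begin{enumerate}
\item \label{it:wall1}
For $w \in \AWS$, the object $\Av^A_!(\Delta^A_w)$ has a filtration with subquotients $\Delta_{vw}$ for $v \in W_A$, each occurring once, with $\Delta_w$ at the top. Dually, $\Av^A_*(\nabla^A_w)$ is filtered by the $\nabla_{vw}$, with $\nabla_w$ at the bottom.
\item \label{it:wall2}
The functors $\xi^!_A$ and $\xi^*_A$ induce the same map on the Grothendieck group. For $A=\{s\}$ it is the action of $1+s$.
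\item \label{it:wall3}
If $\cF$ is standard, costandard or tilting, then $\xi^!_A(\cF) \cong \xi^*_A(\cF)$. In the last case this object is tilting.
\end{enumerate}
\end{lem}

\begin{proof}
By (P2), the space $\Ext^i(\Av^A_!(\Delta^A_w),\nabla_z) \cong \Ext^i(\Delta^A_w,\Av^A_\psi(\nabla_z))$ vanishes for $i=1$. For $i=0$ it has dimension $1$ if $z \in W_Aw$, and is zero otherwise. So $\Av^A_!(\Delta^A_w)$ has a standard filtration with the stated terms. We can put $\Delta_w$ at the top because $w$ is minimal in $W_Aw$. This and the dual argument prove~\eqref{it:wall1}.

A standard or costandard object $\cF$ is Iwahori-equivariant, so (P3) gives
\[
\xi^!_A(\cF) \cong \xi^!_A(\delta) \star^I \cF \cong \xi^*_A(\delta) \star^I \cF \cong \xi^*_A(\cF).
\]
Hence the two functors agree on the Grothendieck group, and by~\eqref{it:wall1} both preserve standard filtrations and costandard filtrations. Since a tilting object is determined by its class, we obtain~\eqref{it:wall3}.

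Finally, let $w \in \WS$. If $sw \in \WS$, then $[\xi^!_s(\Delta_w)] = (1+s)e_w$ by~\eqref{it:wall1}. Otherwise $sw = ws'$ for some $s' \in S$ (see~\cite[Lemma~2.2]{steinberg}), and both sides vanish.
\end{proof}

To a word $\bs = (\omega,s_1,\dots,s_r)$ we attach the exact functor of module categories
\[
\Theta_\bs = \Av^S_\psi \, \xi_\omega \, \xi^!_{s_1} \cdots \xi^!_{s_r} : \sP \to \Rep(G^\vee_\bk)
\]
and the perverse sheaf
\begin{equation}
\label{eqn:T}
\cT_\bs := \xi^!_{s_r} \cdots \xi^!_{s_1} \xi_\omega^{-1} \Av^S_!(\bk) \cong \xi^*_{s_r} \cdots \xi^*_{s_1} \xi_\omega^{-1} \Av^S_*(\bk).
\end{equation}
To see the isomorphism, note that $\bk = \Delta^S_{x_\circ} = \nabla^S_{x_\circ} = \sL^S_{x_\circ}$, since $x_\circ$ is minimal in $\SWS$. By Lemma~\ref{lem:wall}\eqref{it:wall3} for $\cF=\Delta_{x_\circ}$ we have $\Av^S_!(\bk) \cong \Av^S_*(\bk)$, and this object is tilting by Lemma~\ref{lem:wall}\eqref{it:wall1}. Now apply Lemma~\ref{lem:wall}\eqref{it:wall3} $r$ more times.

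\subsection{A dimension computation}

\begin{lem}
\label{lem:dim}
\leavevmode
\begin{enumerate}
\item \label{it:dim1}
If $\bs$ is adapted to a restricted element $y$, then $\Theta_\bs(\sL_y) \cong \bk$.
\item \label{it:dim2}
For any words $\bs$ and $\bt$ we have $\dim \Theta_\bt(\cT_\bs) = 2^{|\bs|+|\bt|} \cdot \#W$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:dim1} The class $[\sL_y]$ is $e_y$ plus a combination of classes $e_z$ with $\ell(z)<\ell(y)$. So $\omega(1+s_1)\cdots(1+s_r)[\sL_y]$ is $[\Delta_{x_\circ}]$ plus a combination of classes $[\Delta_z]$ with $\ell(z)<\ell(x_\circ)$. The functor $\Av^S_\psi$ kills these $\Delta_z$, because all elements of $\SWS$ have length at least $\ell(x_\circ)$. Thus $\Theta_\bs(\sL_y)$ has the class of the trivial module.

\eqref{it:dim2} Let $d$ be the linear form on the Grothendieck group of $\sP$ given by $[\cF] \mapsto \dim \Av^S_\psi(\cF)$, and set
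\[
D(\mu) = \prod_{\alpha \in \fR_+} \frac{\langle \alpha,\mu \rangle}{\langle \alpha,\varsigma \rangle}.
\]
We claim that $d(e_w) = D(w^{-1}(0))$ for all $w \in \Wext$. Both sides transform by the sign character under right multiplication by $W$, so we may assume that $w \in \WS$. Then $\mu = w^{-1}(0)$ is dominant, and $Ww = Wt_{-\mu}$. If $\mu$ is not strictly dominant, then $Ww$ does not meet $\SWS$ by~\eqref{eqn:cosets}, and both sides vanish. Otherwise, by (P2) and (P4), $\Av^S_\psi(\Delta_w)$ is the Weyl module of highest weight $-w_\circ(\mu)-\varsigma$. By Weyl's formula its dimension is $D(-w_\circ(\mu)) = D(\mu)$. This proves the claim.

Next we use the classical mean value property of $D$. For fixed $\mu$, the polynomial $\eta \mapsto \sum_{v \in W} D(\eta - v\mu)$ is anti-invariant under $W$, hence divisible by $D$. Comparing terms of top degree, we see that it equals $\#W \cdot D$. So for any $u \in \Wext$, with $\mu = u^{-1}(0)$, we have
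\[
d \bigl( u \cdot [\Av^S_!(\bk)] \bigr) = \sum_{v \in W} d(e_{uvx_\circ}) = \sum_{v \in W} D(\varsigma - v^{-1}\mu) = \#W.
\]
By Lemma~\ref{lem:wall}\eqref{it:wall2}, $\dim \Theta_\bt(\cT_\bs)$ is a sum of $2^{|\bs|+|\bt|}$ such terms.
\end{proof}

\section{Simple modules over the regular perverse sheaf}
\label{sec:modules}

\subsection{Graded \texorpdfstring{$\cR$}{R}-modules}
\label{ss:modules}

Let $T^\vee_\bk \subset G^\vee_\bk$ be the canonical maximal torus. The algebra $\cR$ is $\mathscr{O}(G^\vee_\bk)$ with the left regular action, graded by
$\cR_\mu = \Ind_{T^\vee_\bk}^{G^\vee_\bk}(\mu)$ for $\mu \in \bY$.\footnote{In the presentation of~\cite[\S 5.2]{model}, the component of degree $\mu$ corresponds to $\Ind_{T^\vee_\bk}^{G^\vee_\bk}(w_\circ(\mu))$. Right translation by a lift of $w_\circ$ identifies the two graded algebras.}
A \emph{module} (over $\cR$, in $\sP^A$) is a family $\cM = (\cM_\mu)_{\mu \in \bY}$ of ind-objects of $\sP^A$, with associative and unital maps $\cM_\mu \star \cR_\nu \to \cM_{\mu+\nu}$. Modules form an abelian category, in which kernels and cokernels are computed degreewise. Since $\sP^A$ is a finite-length category, each $\cM_\mu$ is the directed union of its subobjects lying in $\sP^A$.

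We define the grading shift by $\cM(\lambda)_\mu = \cM_{\lambda+\mu}$; it is written $\cM\langle -\lambda \rangle$ in~\cite{model}. The free module functor $\Phi$ is given by $\Phi(\cF)_\mu = \cF \star \cR_\mu$. It is exact, it kills no nonzero object since $\cF \subset \Phi(\cF)_0$, and it satisfies the usual adjunction
\begin{equation}
\label{eqn:free}
\Hom(\Phi(\cF),\cM(\mu)) \cong \Hom(\cF,\cM_\mu).
\end{equation}
A module is \emph{finitely generated} if it is a quotient of a finite sum of modules $\Phi(\cF)(\mu)$ with $\cF \in \sP^A$. We write $\sM^A$ for the category of finitely generated modules, so that $\sM = \mathrm{mod}^\bY_{\Iu}(\cR)$.

Since $\Rep(G^\vee_\bk)$ is rigid, an adjoint of a functor of module categories is again such a functor, compatibly with the unit and counit; see~\cite[\S 2.1]{dsps}. Applied degreewise, the functors of Section~\ref{sec:perv} therefore give exact functors on modules. These satisfy the same adjunctions, and commute with $\Phi$ and with shifts. In particular they preserve finite generation.

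For $A=S$, by (P4), a module is a $(G^\vee_\bk \times T^\vee_\bk)$-equivariant quasi-coherent sheaf on $G^\vee_\bk$. Taking the fiber at the identity identifies such sheaves with $T^\vee_\bk$-modules. Hence $\sM^S$ is semisimple, its simple objects are the pairwise nonisomorphic modules $\cR(\nu)$, and $V \otimes \cR \cong \bigoplus_\nu V_\nu \otimes \cR(\nu)$ for $V \in \Rep(G^\vee_\bk)$ with weight spaces $V_\nu$. Convolving with $\cF \in \sP^A$, we deduce that for every $A$
\begin{equation}
\label{eqn:tensor}
\Phi(\cF \star V) \cong \bigoplus_{\nu \in \bY} V_\nu \otimes \Phi(\cF)(\nu).
\end{equation}

\subsection{The Steinberg formula}

For $\lambda \in -\bY_+$, let $V^\lambda$ be the simple $G^\vee_\bk$-module with \emph{lowest} weight $\lambda$. The first assertion below is the geometric Steinberg formula of~\cite{abbgm,steinberg}.

\begin{prop}
\label{prop:steinberg}
Let $y$ be restricted. Then $\sL_y \star V^\lambda \cong \sL_{yt_\lambda}$ for all $\lambda \in -\bY_+$, and the module $\Phi(\sL_y)$ is simple.
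\end{prop}

\begin{proof}
Let $\Theta = \Theta_\bs$ with $\bs$ adapted to $y$, so that $\Theta(\sL_y \star V) \cong V$ for all $V$. We claim that $\Theta$ kills no nonzero subobject or quotient of $\sL_y \star V$. Indeed, a nonzero map $\cF \to \sL_y \star V$ corresponds to a nonzero map $\cF \star V^* \to \sL_y$, which must be surjective. So $\Theta(\cF) \otimes V^*$ surjects onto $\bk$. The case of quotients is dual.

Since $\Theta(\sL_y \star V^\lambda) \cong V^\lambda$ is simple, the claim shows that $\sL_y \star V^\lambda$ is simple. It is therefore determined by its support. Write $\Gr_w$ for the Iwahori orbit attached to $w \in \WS$; the sheaf corresponding to $V^\lambda$ has support $\overline{\Gr_{t_\lambda}}$. By~\eqref{eqn:add}, the convolution map from the twisted product of $\overline{\Gr_y}$ and $\overline{\Gr_{t_\lambda}}$ is birational onto $\overline{\Gr_{yt_\lambda}}$. Hence $\sL_y \star V^\lambda \cong \sL_{yt_\lambda}$.

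Now let $\cM \subset \Phi(\sL_y)$ be a nonzero submodule, with quotient $\cN$. For some $\mu$ and some finite-dimensional $V \subset \cR_\mu$, we have $\cM_\mu \cap (\sL_y \star V) \neq 0$. So $\Theta(\cM) \neq 0$ by the claim. As $\Theta(\Phi(\sL_y)) \cong \cR$ is simple, it follows that $\Theta(\cN)=0$. Then $\sL_y$ cannot embed in $\cN_0$, so $\Hom(\Phi(\sL_y),\cN)=0$ by~\eqref{eqn:free}. Thus $\cN=0$.
\end{proof}

\subsection{Simple objects and finite generation}

For $w = yt_\lambda$ with $y$ restricted, set
\[
\hL_w = \Phi(\sL_y)(\lambda).
\]
This does not depend on the decomposition of $w$. Indeed, if $\nu$ is orthogonal to all roots then $V^\nu$ is one-dimensional, so $\Phi(\sL_{yt_\nu}) \cong \Phi(\sL_y)(\nu)$ by Proposition~\ref{prop:steinberg} and~\eqref{eqn:tensor}. If $w \in \AW$, we set
\[
\hL^A_w = \Av^A_\psi(\hL_w) \cong \Phi(\sL^A_y)(\lambda).
\]
Thus $\hL^A_w(\mu) = \hL^A_{wt_\mu}$. For $w = yt_\lambda \in \AWS$, Proposition~\ref{prop:steinberg}, (P2) and~\eqref{eqn:tensor} give
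\begin{equation}
\label{eqn:PhiL}
\sL^A_w \cong \sL^A_y \star V^\lambda \qquad \text{and} \qquad \Phi(\sL^A_w) \cong \bigoplus_{\nu} V^\lambda_\nu \otimes \hL^A_{yt_\nu}.
\end{equation}

The next statement contains parts~\eqref{it:main1} and~\eqref{it:main2} of Theorem~\ref{thm:main}.

\begin{thm}
\label{thm:simple}
A module is finitely generated if and only if it has finite length. In particular, $\sM^A$ is a finite-length abelian category. The map $w \mapsto \hL^A_w$ is a bijection from $\AW$ to the set of isomorphism classes of its simple objects.
\end{thm}

\begin{proof}
\emph{Step 1: $\hL^A_w$ is simple.} For $A=\varnothing$ this is Proposition~\ref{prop:steinberg}. In general we may assume that $w=y$ is restricted. Let $\cM \subset \hL^A_y$ be a nonzero submodule, and choose a nonzero map $g : \Delta^A_z \to \cM_\mu$ for some $z$ and $\mu$. Its image lies in $\Av^A_\psi(\cF)$, where $\cF = \sL_y \star V$ for some finite-dimensional $V \subset \cR_\mu$. By Proposition~\ref{prop:steinberg}, all composition factors of $\cF$ are of the form $\sL_u$ with $u \in \AWS$. So $\Av^A_\psi$ kills no nonzero subobject of $\cF$, and the map
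\[
\Hom(\Delta_z,\cF) \to \Hom(\Delta^A_z,\Av^A_\psi(\cF)) \cong \Hom(\Av^A_!(\Delta^A_z),\cF)
\]
is injective. Also $\Hom(\Delta_{vz},\cF)=0$ for $v \in W_A \smallsetminus \{e\}$, so both sides have the same dimension by Lemma~\ref{lem:wall}\eqref{it:wall1}. Hence $g = \Av^A_\psi(f)$ for some $f$. The map $\Phi(\Delta_z) \to \hL_y(\mu)$ defined by $f$ is nonzero, hence surjective. Applying $\Av^A_\psi$, we get a surjection onto $\hL^A_y(\mu)$ with image in $\cM(\mu)$. Thus $\cM = \hL^A_y$.

\emph{Step 2: finite generation.} By~\eqref{eqn:PhiL} and Step~1, a finitely generated module has finite length, with composition factors among the $\hL^A_w$. Conversely, by~\eqref{eqn:free}, every module is the sum of the images of the maps to it from modules $\Phi(\cF)(\mu)$. If it has finite length, then finitely many of these images suffice.

\emph{Step 3: the $\hL^A_w$ are distinct.} Suppose that $\hL^A_y \cong \hL^A_{y'}(\mu)$ with $y,y'$ restricted. Then $\sL^A_y$ embeds in $\sL^A_{y'} \star \cR_\mu$, so $y = y't_\nu$ for some $\nu$ by~\eqref{eqn:PhiL}. It therefore suffices to show that $\hL^A_y \cong \hL^A_y(\mu)$ implies $\mu=0$. If $A=\varnothing$, we apply $\Theta_\bs$ with $\bs$ adapted to $y$ and get $\cR \cong \cR(\mu)$, so $\mu=0$. In general, the module $\Av^A_*(\hL^A_y)$ has finite length, is nonzero by adjunction, and is isomorphic to its shift by $\mu$. By the case $A=\varnothing$, its composition factors give a nonempty finite subset of $\Wext$ stable under right multiplication by $t_\mu$. Again $\mu=0$.
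\end{proof}

By the \emph{labels} of $\cM \in \sM^A$ we mean the elements $z$ such that $\hL^A_z$ is a composition factor of $\cM$. From~\eqref{eqn:PhiL} and Lemma~\ref{lem:order}\eqref{it:order1} we see that, for $w \in \AWS$,
\begin{equation}
\label{eqn:triangular}
\begin{array}{c}
\text{$\Phi(\sL^A_w)$, $\Phi(\Delta^A_w)$ and $\Phi(\nabla^A_w)$ have the label $w$ with multiplicity $1$,} \\
\text{and all their other labels are $\prec w$.}
\end{array}
\end{equation}

\begin{lem}
\label{lem:labels}
Let $z,w \in \AW$. All labels of $\Av^A_!(\hL^A_z)$ and of $\Av^A_*(\hL^A_z)$ are $\preceq w_Az$. If $\cM \in \sM^A$ has no label $\succeq w$, then neither do $\Av^A_!(\cM)$ and $\Av^A_*(\cM)$.
\end{lem}

\begin{proof}
After a shift we have $z \in \AWS$, and $\hL^A_z$ is a subquotient of $\Phi(\Delta^A_z)$ and of $\Phi(\nabla^A_z)$. The first claim then follows from Lemma~\ref{lem:wall}\eqref{it:wall1} and~\eqref{eqn:triangular}. It implies the second, since $w_Az \succeq w$ forces $z \succeq w$ by Lemma~\ref{lem:order}\eqref{it:order2}.
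\end{proof}

\section{Baby Verma filtrations}
\label{sec:verma}

\subsection{Some submodules of free modules}

Let $w \in \AWS$. By~\eqref{eqn:triangular}, the submodules of $\Phi(\Delta^A_w)$ having $w$ as a label are stable under intersection. Let
\[
\cZ^A_w \subset \Phi(\Delta^A_w)
\]
be the smallest one. All labels of a proper submodule of $\cZ^A_w$ are $\prec w$, and so are all labels of $\Phi(\Delta^A_w)/\cZ^A_w$. In particular, $\cZ^A_w$ has simple head $\hL^A_w$.

A \emph{partial filtration} of $\cM \in \sM$ is a finite filtration in which some of the subquotients are marked, each marked subquotient being isomorphic to some $\cZ_z$. Its \emph{type} is the list of these elements $z$, read from bottom to top. No condition is imposed on the unmarked subquotients.

\begin{lem}
\label{lem:AvZ}
Let $w \in \AWS$.
\begin{enumerate}
\item \label{it:AvZ1}
For every $u \in W_Aw$ we have $\Av^A_\psi(\cZ_u) \cong \cZ^A_w$.
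\item \label{it:AvZ2}
The module $\Av^A_!(\cZ^A_w)$ has a partial filtration whose type is an enumeration of $W_Aw$ ending with $w$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:AvZ1} By (P2) we may view $\cY = \Av^A_\psi(\cZ_u)$ as a submodule of $\Phi(\Delta^A_w)$. By adjunction there is a nonzero map $f : \Delta_u \to \Av^A_*(\Delta^A_w)$. All labels of $\Phi(\ker f)$ are $\prec u$, so $\Phi(f)$ does not vanish on $\cZ_u$. By adjunction again, $\cY \neq 0$.

Let $\cN \in \sM^A$ be a module all of whose labels are $\prec w$. By Lemma~\ref{lem:labels}, $u$ is not a label of $\Av^A_*(\cN)$. Since $\cZ_u$ has head $\hL_u$, we get
\[
\Hom(\cY,\cN) \cong \Hom(\cZ_u,\Av^A_*(\cN)) = 0.
\]
Taking $\cN = \Phi(\Delta^A_w)/\cZ^A_w$ shows that $\cY \subset \cZ^A_w$. If this inclusion were strict we could take $\cN = \cY$, which is absurd.

\eqref{it:AvZ2} By Lemma~\ref{lem:wall}\eqref{it:wall1}, the module $\cM = \Av^A_!(\Phi(\Delta^A_w))$ is filtered by the $\Phi(\Delta_u)$ for $u \in W_Aw$, with $u=w$ at the top. Intersect this filtration with the submodule $\cM' = \Av^A_!(\cZ^A_w)$. The resulting subquotients are submodules $\cY_u \subset \Phi(\Delta_u)$, and $\Phi(\Delta_u)/\cY_u$ is a subquotient of $\cM/\cM'$. By Lemma~\ref{lem:labels}, $\cM/\cM'$ has no label $\succeq w$. So $u$ is a label of $\cY_u$, that is, $\cZ_u \subset \cY_u$. Refining the filtration accordingly gives the result.
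\end{proof}

The case $A=\{s\}$ of this lemma and the exactness of $\xi^!_s$ give the first rule below. The second holds because $\xi_\omega(\hL_z) \cong \hL_{\omega z}$, and hence $\xi_\omega(\cZ_z) \cong \cZ_{\omega z}$.

\begin{cor}
\label{cor:rule}
Suppose that $\cM$ has a partial filtration of type $(z_1,\dots,z_n)$.
\begin{enumerate}
\item
Let $s \in S_\aff$ be such that all $sz_j$ lie in $\WS$. Then $\xi^!_s(\cM)$ has a partial filtration whose type is obtained by replacing each $z_j$ by the two elements $z_j$ and $sz_j$, the smaller one coming last.
\item
For $\omega \in \Omega$, the module $\xi_\omega^{\pm 1}(\cM)$ has a partial filtration of type $(\omega^{\pm 1}z_1,\dots,\omega^{\pm 1}z_n)$. \qed
\end{enumerate}
\end{cor}

\subsection{The counting argument}
\label{ss:count}

Given $w \in \Wext$, write $w = yt_\lambda$ with $y$ restricted, choose a word $\bs = (\omega,s_1,\dots,s_r)$ adapted to $y$, and set
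\[
\cP_w = \Phi(\cT_\bs)(\lambda).
\]
Everything below holds for any such choices. Using the same $y$ and $\bs$ for $w$ and $wt_\mu$, we have $\cP_{wt_\mu} = \cP_w(\mu)$. Set $N = \ell(x_\circ)+\ell(w_\circ)$.

\begin{prop}
\label{prop:filtration}
If $w$ is $3N$-deep, then $\cP_w$ has a filtration with top subquotient $\cZ_w$, whose other subquotients are of the form $\cZ_z$ with $z \succ w$ and $\ell(zw^{-1}) \leq 2N$.
\end{prop}

\begin{proof}
We first construct a partial filtration. Let $x = x_\circ t_\lambda = \omega s_1 \cdots s_r w$, an element of $\SWS$. As $\sM^S$ is semisimple, we have $\cZ^S_x = \hL^S_x = \cR(\lambda)$. Hence $\cP_w \cong \cM^{(r)}$, where
\[
\cM^{(i)} = \xi^!_{s_i} \cdots \xi^!_{s_1} \xi_\omega^{-1} \Av^S_!(\cZ^S_x).
\]
By Lemma~\ref{lem:AvZ}\eqref{it:AvZ2} and Corollary~\ref{cor:rule}, $\cM^{(i)}$ has a partial filtration with $2^i \cdot \#W$ marked subquotients. The corollary does apply at each step: every element $z$ that arises satisfies $\ell(zw^{-1}) \leq 2r+\ell(w_\circ) \leq 2N$, and so is $N$-deep.

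Set $u_i = s_{i+1} \cdots s_r w$. By~\eqref{eqn:add} we have $\ell(x) = \ell(w)+r$, so $u_i < s_iu_i = u_{i-1}$. We claim that the type of $\cM^{(i)}$ ends with $u_i$, and that its other entries are $\succ u_i$. This holds for $i=0$, since $u_0 = \omega^{-1}x$. In passing from $i-1$ to $i$, the last entry $u_{i-1}$ is replaced by $u_{i-1},u_i$. Any other entry $z \succ u_{i-1}$ is replaced by $z$ and $s_iz$. Both are $\succeq u_i$ by Lemma~\ref{lem:order}\eqref{it:order2}, and neither equals $u_i$. This proves the claim. Since $u_r=w$, it only remains to show that the unmarked subquotients of $\cP_w$ vanish.

Let $\bt$ be a word with $|\bt| \leq \ell(x_\circ)$, and let $z$ be $N$-deep. Apply to $\cZ_z$ the functors making up $\Theta_\bt$, except for the final $\Av^S_\psi$. By Corollary~\ref{cor:rule}, the result has a partial filtration with $2^{|\bt|}$ marked subquotients $\cZ_{z'}$, and each $z'$ satisfies $Wz' \subset \WS$. By Lemma~\ref{lem:AvZ}\eqref{it:AvZ1}, none of these is killed by $\Av^S_\psi$. Hence $\Theta_\bt(\cZ_z)$ has length at least $2^{|\bt|}$.

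The marked subquotients of $\cP_w$ therefore contribute at least $2^{r+|\bt|} \cdot \#W$ to the length of $\Theta_\bt(\cP_w)$. But by~\eqref{eqn:tensor} and Lemma~\ref{lem:dim}\eqref{it:dim2}, this length is
\[
\dim \Theta_\bt(\cT_\bs) = 2^{r+|\bt|} \cdot \#W.
\]
So the unmarked subquotients are killed by every $\Theta_\bt$ with $|\bt| \leq \ell(x_\circ)$. By Lemmas~\ref{lem:adapted} and~\ref{lem:dim}\eqref{it:dim1}, no simple module is killed by all of these functors. Thus the unmarked subquotients are zero.
\end{proof}

\section{Projective covers and injective hulls}
\label{sec:proj}

\subsection{A family of projective and injective modules}

For $w \in \AW$, set $\cP^A_w = \Av^A_\psi(\cP_w)$.

\begin{lem}
\label{lem:projinj}
The module $\cP^A_w$ is projective and injective in $\sM^A$, and its head is isomorphic to its socle.
\end{lem}

\begin{proof}
Keep the notation of~\S\ref{ss:count}. For $? \in \{!,*\}$, consider the exact functor $\Psi_? = \Av^S_\psi \, \xi_\omega \, \xi^?_{s_1} \cdots \xi^?_{s_r} \Av^A_?$. The two descriptions of $\cT_\bs$ in~\eqref{eqn:T} give, by adjunction,
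\[
\Hom(\cP^A_w,\cM) \cong \Hom(\cR(\lambda),\Psi_*(\cM)), \qquad
\Hom(\cM,\cP^A_w) \cong \Hom(\Psi_!(\cM),\cR(\lambda)).
\]
Both are exact in $\cM$, since $\sM^S$ is semisimple.

A simple module $\cM$ has the form $\Phi(\Av^A_\psi(\sL_z))(\mu)$. Then $\Psi_?(\cM) \cong \Phi(E_?)(\mu)$, where
\[
E_? = \Av^S_\psi \, \xi_\omega \, \xi^?_{s_1} \cdots \xi^?_{s_r} \xi^?_A(\sL_z) \in \Rep(G^\vee_\bk).
\]
By Lemma~\ref{lem:wall}\eqref{it:wall2}, $E_!$ and $E_*$ have the same character. So $\Psi_!(\cM) \cong \Psi_*(\cM)$ by~\eqref{eqn:tensor}, and the two $\Hom$-spaces have the same finite dimension. Thus $\cM$ occurs equally often in the head and in the socle of $\cP^A_w$.
\end{proof}

\subsection{Baby Verma modules}
\label{ss:babyV}

Let $\sM^A_{\not\succ w} \subset \sM^A$ be the Serre subcategory of modules having no label $\succ w$.

\begin{prop}
\label{prop:cover}
Let $w \in \AWS$ be such that $w_Aw$ is $3N$-deep. Then $\cZ^A_w$ is a projective cover of $\hL^A_w$ in $\sM^A_{\not\succ w}$.
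\end{prop}

\begin{proof}
The module $\cZ^A_w$ lies in $\sM^A_{\not\succ w}$ and has head $\hL^A_w$. So we must show that $\Hom(\cZ^A_w,\cM)$ is an exact functor of $\cM \in \sM^A_{\not\succ w}$.

Suppose that $A=\varnothing$. For $z \succ w$ we have $\Hom(\cZ_z,\cM)=0$. So Proposition~\ref{prop:filtration} gives $\Hom(\cZ_w,\cM) = \Hom(\cP_w,\cM)$, which is exact by Lemma~\ref{lem:projinj}.

In general, Lemma~\ref{lem:AvZ}\eqref{it:AvZ1} gives $\Hom(\cZ^A_w,\cM) \cong \Hom(\cZ_{w_Aw},\Av^A_*(\cM))$. A label $z$ of $\cM$ satisfies either $z=w$ or $z \not\succeq w$. In both cases Lemma~\ref{lem:labels} shows that $\Av^A_*(\hL^A_z)$ has no label $\succ w_Aw$. So $\Av^A_*(\cM)$ lies in $\sM_{\not\succ w_Aw}$, and the previous case applies.
\end{proof}

The shift $(\mu)$ is an equivalence from $\sM^A_{\not\succ w}$ to $\sM^A_{\not\succ wt_\mu}$. Hence $\hL^A_w$ has a projective cover $\hZ^A_w$ in $\sM^A_{\not\succ w}$ for \emph{every} $w \in \AW$. We have $\hZ^A_w(\mu) \cong \hZ^A_{wt_\mu}$, and $\hZ^A_w \cong \cZ^A_w$ when $w$ is as in Proposition~\ref{prop:cover}. In particular, all labels of $\hZ^A_w$ are $\preceq w$. A \emph{baby Verma filtration} is a finite filtration with subquotients of the form $\hZ^A_z$.

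\begin{cor}
\label{cor:filtration}
For every $w \in \AW$, the module $\cP^A_w$ has a baby Verma filtration with $\hZ^A_w$ at the top, in which every subquotient $\hZ^A_z$ satisfies $z \succeq w$.
\end{cor}

\begin{proof}
After a shift, $w$ is $6N$-deep. Apply $\Av^A_\psi$ to the filtration of Proposition~\ref{prop:filtration}. For each subquotient $\cZ_u$, all elements of $W_Au$ are $3N$-deep. If $z$ is the minimal one, then $\Av^A_\psi(\cZ_u) \cong \cZ^A_z \cong \hZ^A_z$, and $z \succeq w$ by Lemma~\ref{lem:order}\eqref{it:order2}.
\end{proof}

The next lemma is proved by the usual argument for Verma flags.

\begin{lem}
\label{lem:summand}
If $\cM \in \sM^A$ has a baby Verma filtration, then so does any direct summand of $\cM$.
\end{lem}

\begin{proof}
Let $z$ be maximal among the elements such that $\hZ^A_z$ occurs in the filtration. Then $\cM$ lies in $\sM^A_{\not\succ z}$, where $\hZ^A_z$ is projective. So we can move all the copies of $\hZ^A_z$ to the bottom, where they form a submodule $\cM' \cong (\hZ^A_z)^{\oplus n}$. The quotient $\cM/\cM'$ has a shorter baby Verma filtration, and does not have $z$ as a label. Hence $\cM'$ is the sum of the images of all maps $\hZ^A_z \to \cM$, and so is compatible with any direct sum decomposition of $\cM$. We conclude by the Krull--Schmidt theorem for $\cM'$ and by induction for $\cM/\cM'$.
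\end{proof}

\subsection{Baby co-Verma modules}
\label{ss:dual}

The arguments of Section~\ref{sec:verma} and~\S\ref{ss:babyV} involve only exact functors between the finite-length categories $\sP^A$ and $\sM^A$. The facts they use are the following: (P1), (P2), the semisimplicity of $\sM^S$, the formulas~\eqref{eqn:T}, \eqref{eqn:tensor} and~\eqref{eqn:triangular}, and Lemmas~\ref{lem:wall}, \ref{lem:dim}, \ref{lem:labels} and~\ref{lem:projinj}. These remain true if we reverse all arrows, exchange $\Delta$ with $\nabla$, and exchange $!$ with $*$. (For Lemma~\ref{lem:dim}, this is because of Lemma~\ref{lem:wall}\eqref{it:wall2}.) By~\eqref{eqn:T}, the modules $\cP^A_w$ are unchanged by this operation.

We may therefore repeat those arguments with $\cZ^A_w$ replaced by the smallest quotient of $\Phi(\nabla^A_w)$ having $w$ as a label. We find that each $\hL^A_w$ has an injective hull $\hZ^{\prime A}_w$ in $\sM^A_{\not\succ w}$, and that every direct summand of $\cP^A_w$ has a filtration by objects $\hZ^{\prime A}_z$.

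\subsection{End of the proof}

The next statement contains parts~\eqref{it:main3} and~\eqref{it:main4} of Theorem~\ref{thm:main}.

\begin{thm}
\label{thm:proj}
Let $w \in \AW$.
\begin{enumerate}
\item
The module $\hL^A_w$ has a projective cover $\hZ^A_w$ and an injective hull $\hZ^{\prime A}_w$ in $\sM^A_{\not\succ w}$.
\item
It has a projective cover $\hQ^A_w$ in $\sM^A$, which is also its injective hull. The module $\hQ^A_w$ has a filtration by objects $\hZ^A_z$, and a filtration by objects $\hZ^{\prime A}_z$.
\end{enumerate}
\end{thm}

\begin{proof}
The first part was proved in~\S\S\ref{ss:babyV}--\ref{ss:dual}. By Corollary~\ref{cor:filtration}, the projective module $\cP^A_w$ surjects onto $\hL^A_w$. Since it has finite length, one of its indecomposable summands is a projective cover $\hQ^A_w$ of $\hL^A_w$. This summand has both filtrations, by Lemma~\ref{lem:summand} and~\S\ref{ss:dual}. It is also injective by Lemma~\ref{lem:projinj}, so it is the injective hull of some simple module $\hL^A_{\iota(w)}$. It remains to show that $\iota(w)=w$.

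Write $\cP^A_w \cong \hQ^A_{z_1} \oplus \cdots \oplus \hQ^A_{z_n}$. The $z_j$ are the labels of the head of $\cP^A_w$. By Corollary~\ref{cor:filtration} they are all $\succeq w$, and $w$ is one of them. Since the head and the socle of $\cP^A_w$ are isomorphic, we have
\[
\{\iota(z_1),\dots,\iota(z_n)\} = \{z_1,\dots,z_n\}.
\]
This shows first that $\iota(w) \succeq w$, and this holds for every $w \in \AW$. It also shows that $w = \iota(z_j)$ for some $j$. Then $w = \iota(z_j) \succeq z_j \succeq w$, so that $z_j=w$ and $\iota(w)=w$.
\end{proof}

\begin{thebibliography}{BGMRR}

\bibitem[ADR]{adr}
P.~Achar, G.~Dhillon, and S.~Riche, \emph{Semiinfinite sheaves on affine flag varieties}, preprint arXiv:2503.18412.

\bibitem[AR1]{modrap}
P.~Achar and S.~Riche, \emph{Modular perverse sheaves on flag varieties I: tilting and parity sheaves}, with a joint appendix with G.~Williamson, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 325--370.

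\bibitem[AR2]{steinberg}
P.~Achar and S.~Riche, \emph{A geometric Steinberg formula}, Transform. Groups \textbf{28} (2023); arXiv:2109.11980.

\bibitem[AR3]{model}
P.~Achar and S.~Riche, \emph{A geometric model for blocks of Frobenius kernels}, arXiv:2203.03530.

\bibitem[ABBGM]{abbgm}
S.~Arkhipov, R.~Bezrukavnikov, A.~Braverman, D.~Gaitsgory, and I.~Mirkovi\'c, \emph{Modules over the small quantum group and semi-infinite flag manifold}, Transform. Groups \textbf{10} (2005), 279--362.

\bibitem[AG]{ag}
S.~Arkhipov and D.~Gaitsgory, \emph{Another realization of the category of modules over the small quantum group}, Adv. Math. \textbf{173} (2003), 114--143.

\bibitem[BGS]{bgs}
A.~Beilinson, V.~Ginzburg, and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem[BGMRR]{bgmrr}
R.~Bezrukavnikov, D.~Gaitsgory, I.~Mirkovi\'c, S.~Riche, and L.~Rider, \emph{An Iwahori--Whittaker model for the Satake category}, J. \'Ec. polytech. Math. \textbf{6} (2019), 707--735.

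\bibitem[BR]{br}
R.~Bezrukavnikov and S.~Riche, \emph{A topological approach to Soergel theory}, in \emph{Representation theory and algebraic geometry}, Trends Math., Birkh\"auser, 2022.

\bibitem[BS]{bs}
J.~Brundan and C.~Stroppel, \emph{Semi-infinite highest weight categories}, Mem. Amer. Math. Soc. \textbf{293} (2024).

\bibitem[DSS]{dsps}
C.~Douglas, C.~Schommer-Pries, and N.~Snyder, \emph{The balanced tensor product of module categories}, Kyoto J. Math. \textbf{59} (2019), 167--179.

\bibitem[Lu]{lusztig}
G.~Lusztig, \emph{Hecke algebras and Jantzen's generic decomposition patterns}, Adv. Math. \textbf{37} (1980), 121--164.

\bibitem[MV]{mv}
I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007), 95--143.

\bibitem[Za]{zabeth}
E.~Zabeth, \emph{Perverse sheaves on the semi-infinite flag variety and representations of the Frobenius kernel}, preprint arXiv:2504.03341.

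\end{thebibliography}

\end{document}
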